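\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fZ}{\mathfrak{Z}}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\title[All Beatty Sequences]{Expansions of the Group of Integers by All Beatty Sequences}
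\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We add all Beatty sequences to $(\Z,+)$ at once. When they are added as functions, we prove quantifier elimination, NIP, and decidability for algebraic slopes, and we show that every nonempty definable set is at finite Hausdorff distance from a finite union of linear subspaces. When they are added as sets, we classify all reducts that expand $(\Z,+)$, in terms of independent families of subspaces of $\R/\Q$.
\end{abstract}

\maketitle

\section{Introduction}

For an irrational $r>1$ and a real $s$, put
\[
P_{r,s}:=\big\{\floor{nr+s}:n\in\Z\big\},\qquad P_r:=P_{r,0}.
\]
This paper is about the two structures
\[
\fB:=\big(\Z,+,(P_{r,s})_{r,s}\big)\quad\text{and}\quad \fF:=\big(\Z,+,(x\mapsto\floor{rx})_{r\in\R}\big).
\]
The first is a reduct of the second; see Lemma~\ref{unary}.

G\"unayd\i n and \"Ozsahakyan \cite{GO} treated a single set $P_r$. They proved a quantifier elimination theorem for $(\Z,+,P_r)$, showed that its infinite definable subsets of $\Z$ have bounded gaps, and showed that no structure lies strictly between it and $(\Z,+)$. The last statement has analogues for the ordering \cite{Conant} and for a $p$-adic valuation \cite{AdE}. Alouf \cite{Alouf} later obtained bounded gaps in every dp-minimal expansion of $(\Z,+)$ other than Presburger arithmetic. This does not cover two sets $P_r,P_{r'}$ with $1,1/r,1/r'$ linearly independent over $\Q$, because such sets have no common dp-minimal expansion of $(\Z,+)$ \cite[Section~6]{Walsberg}.

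Our first result extends the bounded gaps theorem to all Beatty functions together, and to all dimensions.

\begin{theorem}\label{th_1}
Every nonempty $X\subseteq\Z^n$ definable in $\fF$ is at finite Hausdorff distance from a finite union of linear subspaces of $\R^n$. In particular, if $X\subseteq\Z$ is infinite and definable in $\fF$, then for some $N$ the set $X$ meets every interval of $N$ consecutive integers.
\end{theorem}

This rests on quantifier elimination. For a subfield $K$ of $\R$, let $\fF_K$ be the structure on $\Z$ whose language has a function symbol for each map
\[
\Z^n\to\Z,\quad x\mapsto\floor{\alpha\cdot x+c}\qquad(n\geq0,\ \alpha\in K^n,\ c\in K),
\]
and no relation symbol but equality. We shall see that $\fF_\R$ and $\fF$ are interdefinable.

\begin{theorem}\label{th_2}
For every subfield $K\neq\Q$ of $\R$, the structure $\fF_K$ has quantifier elimination and NIP. Its theory is decidable when $K$ is the field of real algebraic numbers.
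\end{theorem}

The earlier results on Beatty functions that we know of concern one slope $r$. Decidability for quadratic $r$ follows from work of Hieronymi \cite{Hieronymi}, and Khani and Zarei \cite{KZ} gave a direct proof for the golden ratio. Khani, Valizadeh and Zarei \cite{KVZ} proved model completeness for transcendental $r$, and decidability if $r$ is also computable. Theorem~\ref{th_2} allows any number of slopes, with arbitrary algebraic relations among them. Our language is larger than that of \cite{KVZ}, so we do not recover their model completeness theorem.

Our main result determines all structures between $(\Z,+)$ and $\fB$. A \emph{block} is a pair $(W,E)$ of $\Q$-subspaces of $\R$ with $\Q\subsetneq W\subseteq E$. Blocks are ordered by inclusion in both coordinates. A \emph{frame} is a possibly empty set $\cD=\{(W_i,E_i):i\in I\}$ of blocks such that the sum of the subspaces $W_i/\Q$ of $\R/\Q$ is direct. Let $\fZ_\cD$ be the expansion of $(\Z,+)$ by those $P_{r,s}$ for which there is $i\in I$ with $1/r\in W_i$ and $s/r\in E_i$. For example, $\fB=\fZ_{\{(\R,\R)\}}$.

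\begin{theorem}\label{th_3}
Every reduct of $\fB$ that expands $(\Z,+)$ is interdefinable with $\fZ_\cD$ for exactly one frame $\cD$. Moreover, $\fZ_\cD$ is a reduct of $\fZ_{\cD'}$ if and only if each block of $\cD$ is contained in a block of $\cD'$.
\end{theorem}

Thus every such reduct is generated by the Beatty sets that it defines. The theorem of \cite{GO} on reducts is the part of this classification below $(\Z,+,P_r)$. It also follows that there are exactly two structures strictly between $(\Z,+)$ and $(\Z,+,P_{\sqrt2},P_{\sqrt3})$, and that there are infinitely many once $P_{\sqrt2+\sqrt3}$ is added.

Section~\ref{torus} collects facts about tori. In Section~\ref{beatty} we attach a frame to every expansion of $(\Z,+)$. Quantifiers are eliminated in Section~\ref{expanding}, Theorem~\ref{th_1} is proved in Section~\ref{definable}, and Theorem~\ref{th_3} in Section~\ref{reducts}.

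Several ideas come from earlier work. Viewing $P_r$ as an arc of the circle is the starting point of \cite{GO}. Tran and Walsberg \cite{TW} determined when two of the corresponding cyclic orders are interdefinable, and Lemma~\ref{one_strip} extends definability lemmas from both papers. Kronecker's theorem is combined with Fourier--Motzkin elimination in \cite{KVZ}. Two devices are standard in the theory of cut-and-project sets \cite{Moody,Schlottmann}: the compactness argument for relative denseness in Section~\ref{definable}, and the separation of points by translates of a window in Section~\ref{reducts}.

\emph{Notations and Conventions.} Definable means definable with parameters, and reducts are understood in terms of definable sets. We write $\{a\}$ for $a-\floor{a}$. A congruence $a\equiv b$ with no displayed modulus means $a-b\in\Z$. A subset of $\R^d$ is \emph{$K$-semilinear} if it is a Boolean combination of half-spaces with coefficients in $K$. We use freely that the sets definable in $(\Z,+)$ are the Boolean combinations of linear equations and congruences.

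\section{The Torus and Its Subgroups}\label{torus}

Let $\T=\R/\Z$. We regard each $\ell\in\Z^d$ as the character $u\mapsto\ell\cdot u$ of $\T^d$. We use Kronecker's theorem in the following form \cite[Chapter~VII, \S1]{Bourbaki}.

\begin{fact}\label{kronecker}
Let $G$ be a subgroup of $\R^d$ containing $\Z^d$. Its closure consists of those $u$ such that $\ell\cdot u\in\Z$ for every $\ell\in\Z^d$ with $\ell\cdot G\subseteq\Z$.
\end{fact}

A homomorphism $h:\Z^n\to\T^d$ is \emph{dense} if its image is. It can be written $h(z)=\Theta z+\Z^d$ for a real matrix $\Theta$. By Fact~\ref{kronecker}, $h$ is dense exactly when the rows of $\Theta$ are $\Q$-linearly independent modulo $\Q^n$.

\begin{lemma}\label{coordinates}
Let $\alpha_1,\dots,\alpha_k\in\R^n$. For every sufficiently divisible $N>0$ there are $\ell_1,\dots,\ell_k\in\Z^d$ and a dense homomorphism $h(z)=\Theta z+\Z^d$ such that the rows of $\Theta$ lie in the group generated by the $\alpha_j$, and
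\[
N\alpha_j\cdot z\equiv\ell_j\cdot\Theta z\qquad(z\in\Z^n,\ 1\leq j\leq k).
\]
\end{lemma}

\begin{proof}
The image in $(\R/\Q)^n$ of the group generated by the $\alpha_j$ is free abelian. Lift a basis to elements $\theta_1,\dots,\theta_d$ of that group, and write $\alpha_j=\sum_i\ell_{ji}\theta_i+q_j$ with $q_j\in\Q^n$. If all $Nq_j$ are integral, take the $N\theta_i$ as the rows of $\Theta$.
\end{proof}

A \emph{wall} is a set $\{u\in\T^d:\ell\cdot u\equiv c\}$, where $\ell\in\Z^d$ is primitive and $c\in\R$. It determines $\ell$ up to sign. For any nonzero $\ell$, the same equation defines a finite union of parallel walls. Two distinct walls meet in a set that is nowhere dense in each. Hence a wall contained in a finite union of walls is one of them.

A subset of $\Z^n$ is \emph{thin} if it is covered by finitely many hyperplanes $\{x\in\Z^n:k\cdot x=l\}$, where $k\in\Z^n\setminus\{0\}$ and $l\in\Z$. Note that $\Z^n$ is not thin. We write $X\sim Y$ when the symmetric difference of $X$ and $Y$ is thin.

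\begin{lemma}\label{thin}
Let $h:\Z^n\to\T^d$ be dense.
\begin{enumerate}
\item The preimage of a wall is thin. The preimage of a nonempty open set is not thin.
\item Let $U,V\subseteq\T^d$ be open. Let $X$ and $Y$ be obtained by removing thin sets from $h^{-1}(U)$ and $h^{-1}(V)$. Then $X+Y=h^{-1}(U+V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\ell\neq0$, the map $\ell\circ h$ has infinite image, so its kernel has rank less than $n$. Its fibres are therefore thin. If $U$ is nonempty and open, then finitely many translates of $U$ by elements of $h(\Z^n)$ cover $\T^d$. So finitely many translates of $h^{-1}(U)$ cover $\Z^n$.

(2) If $h(z)\in U+V$, then $U\cap(h(z)-V)$ is nonempty and open. By (1) its preimage contains some $x$ with $x\in X$ and $z-x\in Y$. The other inclusion is clear.
\end{proof}

Call $\Omega\subseteq\T^d$ \emph{polyhedral} if it is the interior of its closure and $\partial\Omega$ is covered by finitely many walls. We put $\Omega^-:=\T^d\setminus\overline\Omega$. If the boundary of a set lies in a finite union $Z$ of walls, then the interior of its closure is polyhedral, has boundary in $Z$, and agrees with the given set outside $Z$.

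Let $B_\rho$ be the open ball of radius $\rho$ about $0$ in $\R^d$. Vectors also stand for their images in $\T^d$.

\begin{lemma}\label{halfball}
Let $\Omega$ be polyhedral, let $\cH$ be a minimal finite set of walls covering $\partial\Omega$, and let $H=\{u:\ell\cdot u\equiv c\}\in\cH$. After possibly negating $\ell$ and $c$, there are $p\in H$ and $\rho>0$ such that for all $v\in B_\rho$,
\[
p+v\in\Omega\iff\ell\cdot v>0,\qquad p+v\in\Omega^-\iff\ell\cdot v<0.
\]
\end{lemma}

\begin{proof}
By minimality, some $p\in\partial\Omega$ lies on $H$ and on no other wall of $\cH$. For small $\rho$, the ball $p+B_\rho$ meets $\bigcup\cH$ only where $\ell\cdot v=0$. Each of the two open half-balls is connected and misses $\partial\Omega$, so it lies in $\Omega$ or in $\Omega^-$. If both lay in $\Omega$, then $p$ would be in the interior of $\overline\Omega$, which is $\Omega$. If both lay in $\Omega^-$, then $\Omega$ would miss the ball. Both contradict $p\in\partial\Omega$. So one half lies in each set, and the points between them lie in neither.
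\end{proof}

\section{Beatty Sequences and Strips}\label{beatty}

For $\alpha\in\R^n$ and a bounded interval $J$, define the \emph{strip}
\[
S(\alpha,J):=\{x\in\Z^n:\alpha\cdot x\in J+\Z\}.
\]
It is a \emph{strip of the block} $(W,E)$ if $\alpha\in W^n$ and the end points of $J$ are in $E$. The set $\{x:\alpha\cdot x\equiv c\}$ is empty or a coset of a subgroup, hence definable in $(\Z,+)$. So the definability of a strip does not depend on which end points belong to $J$.

Since $x=\floor{nr+s}$ means $x\leq nr+s<x+1$, we have
\begin{equation}\label{beatty_strip}
P_{r,s}=S\Big(\frac1r,\Big(\frac{s-1}r,\frac sr\Big]\Big).
\end{equation}

Throughout this section $\cR$ is an arbitrary expansion of $(\Z,+)$, and definable means definable in $\cR$. A block is \emph{definable} if all its strips, in any number of variables, are definable.

\begin{lemma}\label{one_strip}
Suppose that $S(\alpha,(a,b))$ is definable, where $\alpha\in\R^n\setminus\Q^n$ and $0<b-a<1$. Let $W$ be the $\Q$-span of $1$ and the entries of $\alpha$, and let $E=W+\Q a+\Q b$. Then $(W,E)$ is definable.
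\end{lemma}

\begin{proof}
The homomorphism $h(x)=\alpha\cdot x+\Z$ is dense in $\T$. Put $\Gamma=\alpha\cdot\Z^n+\Z$. Call a subset of $\T$ \emph{good} if its preimage under $h$ is definable, and call an interval good if its image in $\T$ is. The good sets form a Boolean algebra containing the finite sets. It is closed under negation, translation by $\Gamma$, and preimages under $u\mapsto Nu$. By Lemma~\ref{thin}, a sum of two good open sets is good.

Let $C$ be the set of $c\in\R$ such that $(c,c+\varepsilon)$ is good for arbitrarily small $\varepsilon>0$. For small positive $t\in\Gamma$ we have, in $\T$,
\[
(a,b)\setminus[a+t,b+t]=(a,a+t),\qquad (a+t,b+t)\setminus[a,b]=(b,b+t).
\]
Thus $a,b\in C$. By translation, every real number lies in arbitrarily short good open intervals. If $c\in C$, then removing a good $[c,c+\varepsilon)$ from a shorter good interval around $c$ shows that $(c-\varepsilon',c)$ is good for arbitrarily small $\varepsilon'>0$. It follows that every interval $(c,c')$ with $c,c'\in C$ is good: use one short good interval at each end, and cover the compact remainder by finitely many more.

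The set $C$ is closed under addition, by taking sums of intervals. It is closed under negation, by reflecting $(c-\varepsilon',c)$. It is closed under division by $N>0$: intersect the preimage of $(c,c+\varepsilon)$ under $u\mapsto Nu$ with a short good interval around $c/N$. Finally, $C+\Gamma=C$. So $C$ is a $\Q$-subspace containing $E$, and $S(\alpha,J)$ is definable whenever $J$ has end points in $E$.

Now let $\beta\in W^m$. Write $\beta\cdot y=\alpha\cdot Ay+q\cdot y$ with $A$ and $q$ rational, and let $N$ be a common denominator. For $z,s\in\Z^m$,
\[
Nz+s\in S(\beta,J)\iff NAz\in S(\alpha,J-\beta\cdot s).
\]
As $\beta\cdot s\in E$, the strip $S(\beta,J)$ is definable on each coset of $N\Z^m$.
\end{proof}

The next lemma is where different Beatty sequences interact.

\begin{lemma}\label{merge}
Let $(W_1,E_1),\dots,(W_k,E_k)$ be definable blocks, with $k\geq2$. Suppose that $w_j\in W_j$, that $w_1+\dots+w_k\in\Q$, and that $w_1,\dots,w_{k-1}$ are linearly independent modulo $\Q$. Then $(\sum_jW_j,\sum_jE_j)$ is definable.
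\end{lemma}

\begin{proof}
Changing $w_k$ by a rational number, assume that $\sum_jw_j=0$. Take $\alpha_j\in W_j^n$ and $c_j\in E_j$, and put $\alpha=\sum_j\alpha_j$ and $c=\sum_jc_j$. The condition
\[
\exists y\in\Z\ \bigwedge_{j=1}^k\ \alpha_j\cdot x+w_jy\in\Big(c_j,c_j+\frac1{2k}\Big)+\Z
\]
on $x$ is definable. The points $(w_1y,\dots,w_ky)$ form a dense subset of $\{u\in\T^k:\sum_ju_j=0\}$. So the condition defines $S(\alpha,(c,c+\frac12))$.

If $0<b-a\leq\frac12$, then $S(\alpha,(a,b))$ is the intersection of $S(\alpha,(a,a+\frac12))$ and $S(\alpha,(b-\frac12,b))$. Longer intervals are handled by subdivision.
\end{proof}

Let $\cD(\cR)$ be the set of maximal definable blocks.

\begin{proposition}\label{frame}
The set $\cD(\cR)$ is a frame, and every definable block is contained in one of its members. The structure $\fZ_{\cD(\cR)}$ is a reduct of $\cR$.
\end{proposition}

\begin{proof}
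The union of a chain of definable blocks is a definable block. So by Zorn's lemma every definable block lies in a maximal one.

If $\cD(\cR)$ is not a frame, there are distinct maximal blocks $(W_j,E_j)$ and elements $w_j\in W_j\setminus\Q$, for $1\leq j\leq k$, with $\sum_jw_j\in\Q$. Take $k\geq1$ minimal. Then $k\geq2$, and $w_1,\dots,w_{k-1}$ are independent modulo $\Q$. Lemma~\ref{merge} gives a definable block containing two distinct maximal ones, which is impossible. The last assertion follows from \eqref{beatty_strip}.
\end{proof}

\begin{corollary}\label{generate}
Let $(W,E)$ be a block.
\begin{enumerate}
\item If $P_r$ is definable whenever $1/r\in W$, then $(W,W)$ is definable.
\item If $P_{r,s}$ is definable whenever $1/r\in W$ and $s/r\in E$, then $(W,E)$ is definable.
\end{enumerate}
In particular, $\fZ_\cD$ defines every block of $\cD$.
\end{corollary}

\begin{proof}
Write $\cD(\cR)=\{(W_i,E_i):i\in I\}$. By \eqref{beatty_strip} and Lemma~\ref{one_strip}, applied with $1/r=\{w\}$, each $w\in W\setminus\Q$ lies in some $W_i$. The index $i$ is unique. It does not depend on $w$, because a sum of irrational elements of two different $W_i$ lies in none of them. This gives (1). In (2), Lemma~\ref{one_strip} also puts every $s/r\in E$ in $E_i$ for this same $i$.
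\end{proof}

\begin{lemma}\label{fractional}
Let $(W,E)$ be a block, and let $\alpha_1,\dots,\alpha_k\in W^n$, $m_1,\dots,m_k\in\Z$ and $e\in E$. Then $\{x\in\Z^n:\sum_jm_j\{\alpha_j\cdot x\}<e\}$ is a Boolean combination of strips of $(W,E)$.
\end{lemma}

\begin{proof}
Take $N>\sum_j|m_j|$, and partition $\Z^n$ according to the integers $\floor{N\{\alpha_j\cdot x\}}$. There are finitely many parts, each an intersection of strips. On one part, $g(x)=\sum_jm_j\{\alpha_j\cdot x\}$ takes values in $[q,q+1)$ for some rational $q$. If $e\notin(q,q+1)$, then the truth value of $g(x)<e$ is constant on this part. Otherwise, since $g(x)\equiv\sum_jm_j\alpha_j\cdot x$, the inequality is equivalent there to $x\in S(\sum_jm_j\alpha_j,[q,e))$.
\end{proof}

\section{Expanding the Group of Integers}\label{expanding}

\subsection{Quantifier Elimination for Beatty Sets}

\begin{theorem}\label{QE_frames}
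Let $\cD$ be a frame. The sets definable in $\fZ_\cD$ are exactly the Boolean combinations of linear equations, congruences, and strips of blocks of $\cD$.
\end{theorem}

\begin{proof}
These combinations are definable by Corollary~\ref{generate}. They include the graph of addition and the predicates of $\fZ_\cD$, and they are preserved by integer affine substitutions. So it suffices to eliminate $\exists y$ from one of them, in the variables $(x,y)\in\Z^n\times\Z$.

The complement of a strip is empty or a strip of the same block, and the end points of intervals contribute sets definable in $(\Z,+)$. So we may assume that the formula is a conjunction of equations, inequations, congruences, and strip conditions with open intervals.

Suppose that an equation $ky=k'\cdot x+l$ with $k\neq0$ occurs. Then we require $k$ to divide $k'\cdot x+l$, and substitute $(k'\cdot x+l)/k$ for $y$. This turns a strip of $(W,E)$ into a strip of $(W,E)$, as $W\subseteq E$ are $\Q$-subspaces. It turns the other conditions into conditions definable in $(\Z,+)$.

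Suppose now that $y$ occurs in no equation. Group the strips according to their blocks $(W_i,E_i)$. For each $i$, apply Lemma~\ref{coordinates} to the coefficients of $y$ in that group, using the same sufficiently divisible $N$ for all $i$. Replace $y$ by $Ny+s$, treating each $s\in\{0,\dots,N-1\}$ separately. Then $y$ disappears from the congruences, and the conditions in the $i$-th group take the form
\[
\alpha_j\cdot x+\ell_j\cdot\theta_iy\in J_j+\Z .
\]
Here $\alpha_j\in W_i^n$, $\ell_j\in\Z^{d_i}$, the open interval $J_j$ has end points in $E_i$, and the entries of $\theta_i\in W_i^{d_i}$ are independent modulo $\Q$.

Since $\cD$ is a frame, the entries of all the $\theta_i$ together are independent modulo $\Q$. So $y\mapsto(\theta_iy)_i$ is dense in $\prod_i\T^{d_i}$. For fixed $x$, the inequations involving $y$ exclude only finitely many integers, so by Lemma~\ref{thin} they can be dropped. Apart from the conditions on $x$ alone, a solution $y$ therefore exists if and only if, for each $i$,
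\[
\exists u\in[0,1]^{d_i}\ \bigwedge_{j\text{ in group }i}\ \{\alpha_j\cdot x\}+\ell_j\cdot u\in J_j+\Z .
\]
Only finitely many integer translates of each $J_j$ are relevant. Fourier--Motzkin elimination of $u$ forms only rational combinations of the inequalities. It thus yields a Boolean combination of conditions $\sum_jm_j\{\alpha_j\cdot x\}<e$ with $m_j\in\Z$ and $e\in E_i$. Lemma~\ref{fractional} completes the proof.
\end{proof}

\subsection{Quantifier Elimination for Beatty Functions}

Fix a subfield $K\neq\Q$ of $\R$.

\begin{lemma}\label{unary}
The structure $\fF_K$ is interdefinable with $(\Z,+,(x\mapsto\floor{rx})_{r\in K})$. In particular, $\fB$ is a reduct of $\fF$.
\end{lemma}

\begin{proof}
The second structure is a reduct of the first. It defines $P_r$ for all irrational $r>1$ in $K$, so it defines the block $(K,K)$ by Corollary~\ref{generate}. Now
\[
\floor{\alpha\cdot x+c}=\sum_j\floor{\alpha_jx_j}+\floor[\Big]{\sum_j\{\alpha_jx_j\}+c}.
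\]
The last term takes finitely many values, and its level sets are definable by Lemma~\ref{fractional}. Finally, $P_{r,s}$ is the image of $x\mapsto\floor{rx+s}$.
\end{proof}

Let $\cC_n$ be the Boolean algebra of the sets
\[
\big\{x\in\Z^n:(\{\alpha_1\cdot x\},\dots,\{\alpha_d\cdot x\})\in\Omega\big\},
\]
where $d\geq0$, $\alpha_j\in K^n$, and $\Omega\subseteq[0,1)^d$ is $K$-semilinear.

\begin{lemma}\label{slabs}
Let $\Phi:\R^n\to\R^a\times\R^b$ be an affine map over $K$, and let $U\subseteq\R^a\times\R^b$ be bounded and $K$-semilinear. Then
\[
M(\Phi,U):=\big\{x\in\Z^n:\Phi(x)\in U+(\Z^a\times\{0\})\big\}
\]
belongs to $\cC_n$.
\end{lemma}

\begin{proof}
Translating $U$, assume that $\Phi(x)=(\alpha_j\cdot x)_j$. Then $x\in M(\Phi,U)$ if and only if, for one of finitely many $z\in\Z^{a+b}$, we have $(\{\alpha_j\cdot x\})_j+z\in U$ and $\floor{\alpha_j\cdot x}=z_j$ for all $j>a$. So it is enough to treat a condition $\floor{\alpha\cdot x}=k$. Fix an irrational $\beta\in K$. The condition is equivalent to $\beta(\floor{\alpha\cdot x}-k)\in\Z$, that is, to
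\[
\{\beta\alpha\cdot x\}-\beta\{\alpha\cdot x\}-\beta k\in\Z .
\]
The left side is bounded, so this is a finite disjunction of $K$-linear equations in two fractional parts.
\end{proof}

In particular, the algebras $\cC_n$ contain the sets given by linear equations and congruences, hence all cosets of subgroups of $\Z^n$. They also contain the graphs of the functions of $\fF_K$, which are given by $\alpha\cdot x+c-y\in[0,1)$.

\begin{definition}
A \emph{model set} is a set $\iota(M(\Phi,U))$, where $\iota:\Z^m\to\Z^n$ is injective and affine, $M(\Phi,U)\subseteq\Z^m$ is as in Lemma~\ref{slabs}, and $U$ is open.
\end{definition}

Every model set is in $\cC_n$. Indeed, $\iota$ has a rational affine left inverse $\iota'$, and the set equals $\iota(\Z^m)\cap M(\Phi\circ\iota',U)$.

\begin{proposition}\label{model_sets}
Let $\Psi:\R^n\to\R^d$ be a linear map over $K$, let $\Omega\subseteq\R^d$ be bounded and $K$-semilinear, and let $G$ be a finitely generated subgroup of $K^d$. Then $X=\{x\in\Z^n:\Psi(x)\in\Omega+G\}$ is a finite union of model sets.
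\end{proposition}

\begin{proof}
The set $\Omega$ is a finite union of sets given by equations and strict inequalities over $K$. So assume that $\Omega=\omega+V$, where $\omega\in K^d$ and $V$ is open in a linear subspace $A$ of $\R^d$ defined over $K$. Then $X$ is contained in
\[
Y=\{x\in\Z^n:\Psi(x)-\omega\in A+G\},
\]
which is empty or a coset of a subgroup. Assume that it is nonempty, and choose an affine bijection $\iota:\Z^m\to Y$. By making choices at $0$ and at the standard basis vectors, we find an affine map $g:\Z^m\to G$ such that
\[
\Psi'(t):=\Psi(\iota(t))-\omega-g(t)\in A\qquad(t\in\Z^m).
\]
The map $\Psi'$ is affine over $K$. Put $G'=G\cap A$. Then $\iota(t)\in X$ if and only if $\Psi'(t)\in V+G'$. As $V$ is open in $A$, we have $V+G'=V+\overline{G'}$.

Choose a basis of the real span of $G'$ inside $G'$, and extend it to a basis of $A$ inside $K^d$. In these coordinates $A=\R^e\times\R^b$ and $\Z^e\times\{0\}\subseteq G'\subseteq\R^e\times\{0\}$. Let $\ell_1,\dots,\ell_a$ be a basis of the group of those $\ell\in\Z^e$ that take integer values on $G'$. Define
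\[
\pi:A\to\R^a\times\R^b,\qquad \pi(u,v)=(\ell_1\cdot u,\dots,\ell_a\cdot u,v).
\]
This is a linear surjection over $K$, and $\overline{G'}=\pi^{-1}(\Z^a\times\{0\})$ by Fact~\ref{kronecker}. The set $\pi(V)$ is bounded, open and $K$-semilinear, and $X=\iota(M(\pi\circ\Psi',\pi(V)))$.
\end{proof}

\begin{theorem}\label{QE_functions}
For $X\subseteq\Z^n$ the following are equivalent.
\begin{enumerate}
\item $X$ is definable in $\fF_K$.
\item $X\in\cC_n$.
\item $X$ is a finite union of model sets.
\item $X$ is quantifier-free definable in $\fF_K$, without parameters.
\end{enumerate}
\end{theorem}

\begin{proof}
A member of $\cC_n$ has the form $\{x:\Psi(x)\in\Omega+\Z^d\}$. So (2) and (3) are equivalent, by Proposition~\ref{model_sets} and the remark before it. A member of $\cC_{n+1}$ has the form $\{(x,y):\Psi(x)+\theta y\in\Omega+\Z^d\}$ with $\theta\in K^d$. Its projection is
\[
\{x:\Psi(x)\in\Omega+(\Z^d+\Z\theta)\},
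\]
which belongs to $\cC_n$ by the same proposition. The algebras $\cC_n$ are thus closed under projection. They are also closed under substitution of variables, and they contain equality and the graphs of the basic functions. So (1) implies (2).

An inequality $\sum_j\lambda_j\{\alpha_j\cdot x\}<c$ over $K$ says that the term
\[
\floor[\Big]{\sum_j\lambda_j\alpha_j\cdot x-\sum_j\lambda_j\floor{\alpha_j\cdot x}-c}
\]
is negative. This term takes finitely many values, so the inequality is a finite disjunction of equations. Hence (2) implies (4), which clearly implies (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_2}]
Quantifier elimination has just been proved.

For NIP, note that $\{\alpha\cdot x+\beta\cdot y\}$ equals $\{\alpha\cdot x\}+\{\beta\cdot y\}$ if $\{\alpha\cdot x\}<1-\{\beta\cdot y\}$, and is one less otherwise. So by Theorem~\ref{QE_functions}, every formula $\varphi(x;y)$ defines a Boolean combination of definable relations $F(x)<F'(y)$, with $F$ and $F'$ real valued. The fibres of such a relation form a chain, so it has NIP. Boolean combinations of NIP formulas have NIP.

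For decidability, suppose that $K$ is presented as a computable ordered field in which the $\Q$-linear relations among finitely many given elements can be computed. This holds for the real algebraic numbers. The proofs of Lemma~\ref{slabs} and Proposition~\ref{model_sets} use linear algebra and Fourier--Motzkin elimination over $K$. In addition they require $Y$, $g$, $G'$ and the $\ell_i$. Each of these is found by solving, in integers, a linear system with coefficients in $K$. By our assumption this reduces to a system with integer coefficients, which can be solved effectively. So from a sentence we can compute a description of the corresponding member of $\cC_0$, and then evaluate it.
\end{proof}

The same argument gives decidability for $K=\Q(\tau)$ with $\tau$ computable and transcendental.

\section{Definable Sets}\label{definable}

\begin{proof}[Proof of Theorem~\ref{th_1}]
By Lemma~\ref{unary} and Theorem~\ref{QE_functions}, it suffices to show that a nonempty model set is at finite Hausdorff distance from a linear subspace. Affine maps preserve this property. So consider $M=M(\Phi,U)\subseteq\Z^m$, with $U$ open and $M\neq\emptyset$.

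Write $\Phi(t)=\Phi(0)+(\Theta t,\mu t)$ with $\Theta$ and $\mu$ linear, and let $A=\ker\mu\subseteq\R^m$. Since $U$ is bounded, $\mu$ is bounded on $M$. Thus $M$ lies within bounded distance of $A$.

For the other direction, fix $t_0\in M$ and let
\[
\eta:\Z^m\to\T^a\times\R^b,\qquad\eta(t)=(\Theta t+\Z^a,\mu t).
\]
As $U$ is open, there is a neighbourhood $V$ of $0$ with $t_0+\eta^{-1}(V)\subseteq M$. Let $S$ be the set of integer points at distance at most $\sqrt m$ from $A$. Every point of $A$ is within $\sqrt m$ of $S$. The set $\eta(S)$ is totally bounded, so $S\subseteq F+\eta^{-1}(V)$ for some finite $F\subseteq S$. Hence $S\subseteq M+(F-t_0)$, and $A$ lies within bounded distance of $M$.

The second assertion follows, since the only subspaces of $\R$ are $\{0\}$ and $\R$.
\end{proof}

\begin{corollary}
Neither the ordering nor the multiplication of $\Z$ is definable in $\fF$.
\end{corollary}

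\begin{proof}
Both $\N$ and the set of squares are infinite and miss arbitrarily long intervals.
\end{proof}

For the sets definable in $\fB$ we need a description on the torus.

\begin{lemma}\label{window}
Let $X\subseteq\Z^n$ be a Boolean combination of linear equations, congruences, and strips $S(\beta_j,J_j)$. Take $N$, $h$ and $\ell_j$ from Lemma~\ref{coordinates} for a finite list containing the $\beta_j$, with $N$ divisible by the moduli of the congruences. Then for each $s\in\Z^n$ there is a polyhedral set $\Omega$ with
\[
\{z:Nz+s\in X\}\sim h^{-1}(\Omega).
\]
Moreover, $\partial\Omega$ is covered by the sets $\{u:\ell_j\cdot u\equiv e-\beta_j\cdot s\}$, where $\ell_j\neq0$ and $e$ is an end point of $J_j$.
\end{lemma}

\begin{proof}
After the substitution $x=Nz+s$, the congruences become constant and the nontrivial equations define thin sets. The $j$-th strip becomes the preimage under $h$ of $\{u:\ell_j\cdot u+\beta_j\cdot s\in J_j+\Z\}$. Form the corresponding Boolean combination in $\T^d$, and let $\Omega$ be the interior of its closure. This last step changes the set only on the listed walls, whose preimages are thin.
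\end{proof}

\section{The Reducts}\label{reducts}

The main step is to recover each wall of a polyhedral set by first-order means. We cut out a small thin slab next to the wall, and add it to itself until it becomes a strip.

\begin{proposition}\label{wall}
Let $\cR$ be an expansion of $(\Z,+)$, let $h(z)=\Theta z+\Z^d$ be dense, and let $\Omega\subseteq\T^d$ be polyhedral. Suppose that $h^{-1}(\Omega)\sim X$ for some $X$ definable in $\cR$. Let $\{u:\ell\cdot u\equiv c\}$ belong to a minimal finite set of walls covering $\partial\Omega$, and put $\alpha=\Theta^{\mathsf T}\ell$. Then some block $(W,E)$ definable in $\cR$ has $\alpha\in W^n$ and $c\in E$.
\end{proposition}

\begin{proof}
Put $\Gamma=h(\Z^n)$. Let $\cO$ be the family of open sets $U\subseteq\T^d$ such that $h^{-1}(U)\sim Y$ for some $Y$ definable in $\cR$. It contains $\Omega$ and $\Omega^-$, and it is closed under finite intersections and translations by $\Gamma$. Deleting finitely many hyperplanes from $Y$, we can arrange that $Y\subseteq h^{-1}(U)$. So by Lemma~\ref{thin}, a sum of two or more members of $\cO$ has definable preimage.

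Take $p$ and $\rho$ from Lemma~\ref{halfball}. Let
\[
L=\{k\in\T^d:\Omega+k=\Omega\}.
\]
This is also the stabilizer of $\overline\Omega$, so it is a closed subgroup. If $v\in B_\rho$ represents an element of $L$, then $p+v\in\partial\Omega$, and so $\ell\cdot v=0$. The character $\ell$ therefore has open kernel on the compact group $L$. Hence $\ell\cdot L=\frac1M\Z/\Z$ for some $M>0$.

\underline{Step 1:} There is an $L$-invariant $U\in\cO$ with $p\in U\subseteq p+B_{\rho/2}+L$.

Let $q\notin p+L$ and put $k=q-p$. Consider the open set of those $u$ such that one of $u,u+k$ is in $\Omega$ and the other is in $\Omega^-$. If it were empty, then $\Omega\pm k\subseteq\overline\Omega$, whence $\Omega\pm k\subseteq\Omega$ and $k\in L$. So it is nonempty, and it contains $p-\gamma$ for some $\gamma\in\Gamma$. Thus one of the disjoint sets $\Omega+\gamma$ and $\Omega^-+\gamma$ contains $p$, and the other contains $q$. Call them $U_q$ and $U'_q$ respectively. Finitely many of the $U'_q$ cover the compact complement of $p+B_{\rho/2}+L$. Let $U$ be the intersection of the corresponding $U_q$.

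\underline{Step 2:} The slab.

Choose $\sigma\in(0,\rho/2)$ with $p+B_\sigma\subseteq U$. Since $\ell\cdot\Z^d=\Z$, there is $R$ such that each point of $\T^d$ has a representative $v\in B_R$ with $0\leq\ell\cdot v<1$. Fix an integer $m\geq2$ with $m\sigma>R$. By density, choose $g\in B_{\rho/2}$ representing an element of $\Gamma$, such that $\delta:=\ell\cdot g$ satisfies $0<\delta<1/(mM)$. The set
\[
V=U\cap\Omega\cap(\Omega^-+g)
\]
is $L$-invariant and belongs to $\cO$. For $v\in B_{\rho/2}$, the point $p+v$ is in $\Omega\cap(\Omega^-+g)$ exactly when $0<\ell\cdot v<\delta$. Therefore
\begin{equation}\label{sandwich}
p+\{v\in B_\sigma:0<\ell\cdot v<\delta\}+L\ \subseteq\ V\ \subseteq\ \big\{u:\ell\cdot u\in(c,c+\delta)+\tfrac1M\Z\big\}.
\end{equation}

\underline{Step 3:} The strip.

Let $V_m=V+\dots+V$, with $m$ summands. We claim that
\[
V_m=\big\{u:\ell\cdot u\in(mc,mc+m\delta)+\tfrac1M\Z\big\}.
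\]
The inclusion $\subseteq$ follows from \eqref{sandwich}. Given $u$ in the right side, choose $k\in L$ with $\ell\cdot(u-mp-k)\in(0,m\delta)+\Z$. As $m\delta<1$, the point $u-mp-k$ has a representative $v\in B_R$ with $0<\ell\cdot v<m\delta$. By \eqref{sandwich}, both $p+v/m$ and $p+v/m+k$ are in $V$. Hence $u\in V_m$, which proves the claim.

It follows that
\[
h^{-1}(V_m)=S\big(M\alpha,(Mmc,Mmc+Mm\delta)\big)
\]
is definable in $\cR$. Here $0<Mm\delta<1$, and $\alpha\notin\Q^n$ because $h$ is dense and $\ell\neq0$. Lemma~\ref{one_strip} gives the required block.
\end{proof}

\begin{proposition}\label{existence}
Let $\cR$ be an expansion of $(\Z,+)$. If $X\subseteq\Z^n$ is definable in both $\cR$ and $\fB$, then it is definable in $\fZ_{\cD(\cR)}$.
\end{proposition}

\begin{proof}
Write $\cD=\cD(\cR)$. We use induction on $n$, the case $n=0$ being trivial. A nonempty hyperplane is an injective affine image of $\Z^{n-1}$. So by induction, its intersection with $X$ is definable in $\fZ_\cD$. It is therefore enough to find $X'\sim X$ definable in $\fZ_\cD$.

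By Theorem~\ref{QE_frames} for the frame $\{(\R,\R)\}$, Lemma~\ref{window} applies to $X$. Treating the cosets of $N\Z^n$ one at a time, we may assume that $X\sim h^{-1}(\Omega)$, with $h(z)=\Theta z+\Z^d$ dense and $\Omega$ polyhedral. Let
\[
H_j=\{u:\ell_j\cdot u\equiv c_j\}\qquad(1\leq j\leq k)
\]
be a minimal set of walls covering $\partial\Omega$, and put $\alpha_j=\Theta^{\mathsf T}\ell_j$. By Propositions~\ref{wall} and~\ref{frame}, for each $j$ some block $(W,E)\in\cD$ has $\alpha_j\in W^n$ and $c_j\in E$.

Call $u\in\R^d$ \emph{generic} if its image lies on no $H_j$. Define
\[
\kappa(u)=\big(\floor{\ell_j\cdot u-c_j}\big)_j\in\Z^k,\qquad\Lambda=\{(\ell_j\cdot z)_j:z\in\Z^d\}.
\]
Two generic points with the same value of $\kappa$ are joined by a segment of generic points, so both or neither map into $\Omega$. Also, $\kappa(u+z)=\kappa(u)+(\ell_j\cdot z)_j$ for $z\in\Z^d$. So whether a generic $u$ maps into $\Omega$ depends only on the class of $\kappa(u)$ in $\Z^k/\Lambda$. Only finitely many classes occur, as $\kappa$ is bounded on $[0,1]^d$. Since $\Z^k/\Lambda$ is finitely generated, these classes remain distinct modulo $\Lambda+M\Z^k$ for some $M>0$. Hence whether a generic $u$ maps into $\Omega$ depends only on $\kappa(u)$ modulo $M$.

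The point $\Theta x$ is generic for all $x$ outside a thin set. The $j$-th coordinate of $\kappa(\Theta x)$ is congruent to $i$ modulo $M$ exactly when
\[
x\in S\Big(\frac{\alpha_j}M,\Big[\frac{c_j+i}M,\frac{c_j+i+1}M\Big)\Big).
\]
This is a strip of a block of $\cD$, so it is definable in $\fZ_\cD$. A Boolean combination of these strips serves as $X'$.
\end{proof}

\begin{proposition}\label{uniqueness}
Let $\cD$ be a frame. Every block definable in $\fZ_\cD$ is contained in a block of $\cD$.
\end{proposition}

\begin{proof}
Write $\cD=\{(W_i,E_i):i\in I\}$, and let $(W,E)$ be definable in $\fZ_\cD$. Take $\alpha\in W^n\setminus\Q^n$ and $c\in E$. We first show that $\alpha\in W_i^n$ and $c\in E_i$ for some $i$.

By Theorem~\ref{QE_frames}, the set $X=S(\alpha,(c,c+\frac12))$ is a Boolean combination of equations, congruences, and strips $S(\beta_j,J_j)$ of blocks of $\cD$. Apply Lemma~\ref{window} with $s=0$, including $\alpha$ in the list. Let $\ell$ be the integer vector attached to $\alpha$; it is nonzero since $\alpha\notin\Q^n$. We obtain
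\[
h^{-1}\big(\{u:\ell\cdot u\in(c,c+\tfrac12)+\Z\}\big)\sim h^{-1}(\Omega).
\]
Let $\ell\cdot p\equiv c$. Every neighbourhood of $p$ contains a nonempty open set on which $\ell\cdot u\in(c,c+\frac12)+\Z$, and one on which this fails. By Lemma~\ref{thin}, the neighbourhood meets both $\Omega$ and its complement. So $p\in\partial\Omega$.

Consequently, a wall contained in $\{u:\ell\cdot u\equiv c\}$ is one of the walls making up $\{u:\ell_j\cdot u\equiv e\}$, for some $j$ with $\ell_j\neq0$ and some end point $e$ of $J_j$. Then $\ell=q\ell_j$ for some $q\in\Q$, and $c\in qe+\Q$. The congruences in Lemma~\ref{coordinates} give $\alpha\in q\beta_j+\Q^n$. So the block of the strip $S(\beta_j,J_j)$ is as required.

Now fix $w\in W\setminus\Q$. It lies in at most one $W_i$. Applying the above to $\alpha=(w,w')$, for all $w'\in W$ and $c\in E$, gives a single $i$ with $W\subseteq W_i$ and $E\subseteq E_i$.
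\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_3}]
Let $\cR$ be a reduct of $\fB$ expanding $(\Z,+)$. By Propositions~\ref{frame} and~\ref{existence}, it is interdefinable with $\fZ_{\cD(\cR)}$.

If each block of $\cD$ is contained in a block of $\cD'$, then $\fZ_\cD$ is a reduct of $\fZ_{\cD'}$ by definition. The converse follows from Corollary~\ref{generate} and Proposition~\ref{uniqueness}. Distinct blocks of a frame are incomparable, so two frames that give interdefinable structures are equal.
\end{proof}

We finish by making the classification explicit in two cases. Given irrationals $r_1,\dots,r_k>1$, link two indices if they belong to a common set $T$ such that $(1/r_j)_{j\in T}$ is minimally linearly dependent modulo $\Q$. For each connected component $C$ of the resulting graph, let $W_C$ be the $\Q$-span of $1$ and the $1/r_j$ with $j\in C$.

\begin{corollary}
The frame of $\cR=(\Z,+,P_{r_1},\dots,P_{r_k})$ consists of the blocks $(W_C,W_C)$. Hence $P_{r,s}$ is definable in $\cR$ if and only if $1/r$ and $s/r$ lie in the same $W_C$.

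If there are $t$ components and every $W_C/\Q$ has dimension one, then $\cR$ has exactly $2^t$ reducts expanding $(\Z,+)$, up to interdefinability. Otherwise it has countably infinitely many.
\end{corollary}

\begin{proof}
Choose a basis of each $W_C/\Q$ among the $1/r_j$ with $j\in C$. The union of these bases is independent, since a minimal dependent subset would lie in one component. So the blocks $(W_C,W_C)$ form a frame $\cD$, and $\cR$ is a reduct of $\fZ_\cD$.

Conversely, by Lemma~\ref{one_strip} each $1/r_j$ lies in the first coordinate of a unique block of $\cD(\cR)$. As $\cD(\cR)$ is a frame, this block is the same for all members of a minimal dependent set, and so for all $j$ in one component. Thus each $(W_C,W_C)$ is definable in $\cR$, and $\cR$ is interdefinable with $\fZ_\cD$.

The criterion for $P_{r,s}$ follows from Lemma~\ref{one_strip} and Proposition~\ref{uniqueness}. For the count, use Theorem~\ref{th_3}. If all the dimensions are one, the frames below $\cD$ are its subsets. Otherwise some $W_C/\Q$ contains infinitely many lines, each giving a different reduct. There are only countably many frames below $\cD$, since the $W_C$ have finite dimension.
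\end{proof}

The examples in the Introduction follow, because $1/(\sqrt2+\sqrt3)=\sqrt3-\sqrt2$.

\begin{corollary}
If $s\in\Q+\Q r$, then no structure lies strictly between $(\Z,+)$ and $(\Z,+,P_{r,s})$. Otherwise there is exactly one up to interdefinability, namely $(\Z,+,P_r)$.
\end{corollary}

\begin{proof}
Put $W=\Q+\Q\frac1r$ and $E=W+\Q\frac sr$. By \eqref{beatty_strip} and Lemma~\ref{one_strip}, the frame of $(\Z,+,P_{r,s})$ is $\{(W,E)\}$. The frames below it are $\emptyset$, $\{(W,W)\}$ and itself. We have $E=W$ exactly when $s\in\Q+\Q r$.
\end{proof}

\emph{Question.} Theorem~\ref{th_3} concerns Beatty sets. What are the reducts of the larger structure $\fF$ that expand $(\Z,+)$?

\end{document}
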